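\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A short proof of the special concavity property]{A short proof of the special concavity property for positive Hessian quotient operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the concavity inequality of Guan and Sroka for $\sigma_n/\sigma_{n-k}$, $1\le k\le n-1$. It consists of one Taylor expansion and one use of the Cauchy--Schwarz inequality. It also gives explicit constants, in the inequality itself and in the resulting Jacobi inequality.
\end{abstract}

\maketitle

\section{Introduction}

Second order estimates for a fully nonlinear elliptic equation often need a quantitative form of concavity, strong enough to absorb the derivatives of the largest eigenvalue. This note concerns the positive Hessian quotient operators
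\[
F(W)=\frac{\sigma_n(W)}{\sigma_{n-k}(W)},\qquad 1\le k\le n-1.
\]
Here $W=(w_{\alpha\beta})$ is a positive definite symmetric $n\times n$ matrix, and $\sigma_j(W)$ is the $j$-th elementary symmetric function of its eigenvalues, that is, the sum of its principal minors of order $j$.

Denote by $F^{\alpha\beta}$ and $F^{\alpha\beta,\gamma\eta}$ the first and second derivatives of $F$ in the entries of $W$. In the expression $F^{\alpha\beta,\gamma\eta}\xi_{\alpha\beta}\xi_{\gamma\eta}$ all indices are summed. We give a new proof of the theorem of Guan and Sroka \cite[Theorem 1.1]{GS26}, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $1\le k\le n-1$, and let $W$ be diagonal with entries $\lambda_1\ge\dots\ge\lambda_n>0$. For $0<\delta\le1$ put
\[
\epsilon_0=\frac{n-k}{n}\cdot\frac{\delta}{k+\delta}.
\]
Then every symmetric matrix $\xi$ satisfies
\begin{equation}\label{concavity}
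\begin{split}
-F^{\alpha\beta,\gamma\eta}\xi_{\alpha\beta}\xi_{\gamma\eta}\ge{}&
(1+\epsilon_0)F^{11}\frac{\xi_{11}^2}{\lambda_1}
+(1-\delta)\sum_{\alpha\ge2}F^{\alpha\alpha}\frac{\xi_{\alpha\alpha}^2}{\lambda_\alpha}
-\frac{\left(\sum_\alpha F^{\alpha\alpha}\xi_{\alpha\alpha}\right)^2}{F}\\
&+\sum_{\substack{\alpha,\beta\ge2\\ \alpha\ne\beta}}F^{\alpha\alpha}\frac{\xi_{\alpha\beta}^2}{\lambda_\beta}
+2\sum_{\alpha\ge2}F^{\alpha\alpha}\frac{\xi_{\alpha1}^2}{\lambda_1}.
\end{split}
\end{equation}
In particular, if $W$ is the value at a point of a symmetric tensor field, written in an orthonormal frame, then with $w_{\alpha\beta,i}=\nabla_iw_{\alpha\beta}$ and $F_i=\nabla_i(F(W))$,
\begin{equation}\label{tensor}
-F^{\alpha\beta,\gamma\eta}w_{\alpha\beta,i}w_{\gamma\eta,i}\ge
(1+\epsilon_0)F^{11}\frac{w_{11,i}^2}{\lambda_1}
+(1-\delta)\sum_{\alpha\ge2}F^{\alpha\alpha}\frac{w_{\alpha\alpha,i}^2}{\lambda_\alpha}-\frac{F_i^2}{F}.
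\end{equation}
\end{theorem}

\begin{remark}
In \cite{GS26} the constant $\epsilon_0(n,k,\delta)$ is not computed, and the last sum in \eqref{concavity} has the coefficient $1+\frac{n-k}{n-1}\le2$. That sum is nonnegative, so Theorem \ref{main} contains the original statement. The order of $\epsilon_0$ as $\delta\to0$ is the best possible, since $W=\xi=I$ in \eqref{concavity} forces $\epsilon_0\le(n-1)\delta$.
\end{remark}

Guan and Sroka begin by differentiating $1/F=\sigma_k(W^{-1})$ twice. They rewrite the diagonal part of the result by an identity taken from Guan--Ma \cite{GM03} and Guan--Li--Zhang \cite{GLZ09}, and apply the Newton--Maclaurin inequality. They then distinguish two cases according to the sizes of the $\xi_{\alpha\alpha}/\lambda_\alpha$. Further comparisons of symmetric functions are used in both cases, and again for the off-diagonal terms.

We know of no other proof of the full theorem. Related inequalities for $k=1,2$ and diagonal $\xi$ appear in Lu \cite[Section 3]{Lu25}, with credit to Guan and Sroka. The recent inequalities of Tsai \cite{T26}, Li--Wu \cite{LW26} and Dong--Zhang \cite{DZ26} allow other numerators than $\sigma_n$. They require the two degrees to differ by at most two and $\lambda_1$ to be large, and do not contain Theorem \ref{main}.

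From \cite{GS26} we keep the idea of working with $1/F$. We regard the principal minors that make up $\sigma_{n-k}(W)$ as the weights of a random $k$-element set $S$. The Hessian of $-\log F$ is then a weighted sum of the $\xi_{\alpha\beta}^2$ plus a variance. The weighted sum gives \eqref{concavity} with $\epsilon_0=\delta=0$ at once. The variance gives the gain $\epsilon_0$, because $S$ omits the index $1$ with probability at least $1-k/n$. The identity of \cite{GM03,GLZ09}, the Newton--Maclaurin inequality and the division into cases are not needed.

The tools are classical. The law of $S$ is that of H\'ajek's rejective sampling \cite{H64}, and the variance arises as in the usual proof that the logarithm of a sum of exponentials is convex \cite[Section 3.1.5]{BV04}. The nonnegativity of this variance is the diagonal case of the inequality of Guan--Li--Zhang recalled in \cite[Lemma 1.3]{GS26}. Expansion over subsets was used for that inequality by Fang--Lai--Ma \cite{FLM11}. What we add is the use of the exact formula \eqref{identity} for all entries of $\xi$ together, and the lower bound \eqref{variance} for the variance. No result of the cited works is used in the proofs.

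For applications of the concavity property, see \cite{GS26,Lu25,S25}. In Section \ref{jacobi} we recover the Jacobi inequality of \cite{GS26} with an explicit coefficient.

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $S$ range over the $k$-element subsets of $\{1,\dots,n\}$. For a matrix $B$, let $(B|S)$ be obtained by deleting the rows and columns indexed by $S$. Put
\[
\mu_S=\frac{\det(W|S)}{\sigma_{n-k}(W)},\qquad
p_\alpha=\sum_{S\ni\alpha}\mu_S,\qquad
x_{\alpha\beta}=\frac{\xi_{\alpha\beta}}{\sqrt{\lambda_\alpha\lambda_\beta}}.
\]
The $\mu_S$ are positive and sum to $1$. We write $\E$ and $\Var$ for the mean and variance with these weights, so $p_\alpha$ is the probability that $\alpha\in S$. If $S$ contains $1$ but not $\alpha$, replacing $1$ by $\alpha$ multiplies $\mu_S$ by $\lambda_1/\lambda_\alpha\ge1$. As $\sum_\alpha p_\alpha=k$, it follows that
\begin{equation}\label{p1}
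p_1\le p_\alpha\ \text{ for all }\alpha,\qquad\text{and hence}\qquad p_1\le\frac kn.
\end{equation}

\medskip
\textbf{Step 1. The derivatives of $F$.}
Since $W+t\xi=W^{1/2}(I+tx)W^{1/2}$ and $W$ is diagonal,
\begin{equation}\label{average}
\frac{F(W)}{F(W+t\xi)}=\E\,\frac{\det(I+tx\,|\,S)}{\det(I+tx)}.
\end{equation}
For a symmetric matrix $y$ one has $\log\det(I+ty)=t\sum y_{\alpha\alpha}-\frac{t^2}2\sum y_{\alpha\beta}^2+O(t^3)$. The quotient of determinants in \eqref{average} is therefore $\exp\bigl(-tX+\frac{t^2}2Y+O(t^3)\bigr)$, where
\[
X=\sum_{\alpha\in S}x_{\alpha\alpha},\qquad
Y=\sum_{(\alpha,\beta):\ \alpha\in S\text{ or }\beta\in S}x_{\alpha\beta}^2 .
\]
Let $F'$ and $F''=F^{\alpha\beta,\gamma\eta}\xi_{\alpha\beta}\xi_{\gamma\eta}$ be the derivatives of $F(W+t\xi)$ at $t=0$. Differentiating \eqref{average} gives $F'/F=\E X$ and $2(F'/F)^2-F''/F=\E(X^2+Y)$. Thus
\begin{equation}\label{identity}
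-F''+\frac{(F')^2}{F}=F\,\bigl(\E Y+\Var X\bigr).
\end{equation}
Also $F'=F\sum_\alpha p_\alpha x_{\alpha\alpha}$ for every $\xi$, so $(F^{\alpha\beta})$ is diagonal and
\begin{equation}\label{dictionary}
F^{\alpha\alpha}=\frac{Fp_\alpha}{\lambda_\alpha},\qquad
F'=\sum_\alpha F^{\alpha\alpha}\xi_{\alpha\alpha},\qquad
Fp_\alpha x_{\alpha\beta}^2=F^{\alpha\alpha}\frac{\xi_{\alpha\beta}^2}{\lambda_\beta}.
\end{equation}

\medskip
\textbf{Step 2. The two terms in \eqref{identity}.}
The ordered pair $(\alpha,\beta)$ occurs in $Y$ with probability at least $\max\{p_\alpha,p_\beta\}$. Hence
\begin{equation}\label{mean}
\E Y\ge\sum_\alpha p_\alpha x_{\alpha\alpha}^2
+\sum_{\substack{\alpha,\beta\ge2\\ \alpha\ne\beta}}p_\alpha x_{\alpha\beta}^2
+2\sum_{\alpha\ge2}p_\alpha x_{\alpha1}^2.
\end{equation}
Next let $m=\E X$, and let $\chi$ be $1$ if $1\in S$ and $0$ otherwise. The set $S\setminus\{1\}$ has at most $k$ elements, so the Cauchy--Schwarz inequality gives, for each $S$,
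\begin{align*}
(\chi x_{11}-m)^2&=\Bigl((X-m)-\sum_{\alpha\in S\setminus\{1\}}x_{\alpha\alpha}\Bigr)^2\\
&\le\Bigl(1+\frac k\delta\Bigr)\Bigl((X-m)^2+\delta\sum_{\alpha\in S\setminus\{1\}}x_{\alpha\alpha}^2\Bigr).
\end{align*}
The mean of the left side is $p_1(1-p_1)x_{11}^2+(p_1x_{11}-m)^2$, which is at least $\frac{n-k}np_1x_{11}^2$ by \eqref{p1}. Taking means and dividing by $1+k/\delta$, we get
\begin{equation}\label{variance}
\Var X\ge\epsilon_0\,p_1x_{11}^2-\delta\sum_{\alpha\ge2}p_\alpha x_{\alpha\alpha}^2.
\end{equation}

Insert \eqref{mean} and \eqref{variance} in \eqref{identity}. By \eqref{dictionary}, the result is \eqref{concavity}. For \eqref{tensor}, take $\xi=\nabla_iW$, so that $F'=F_i$, and discard the last two sums in \eqref{concavity}.
\end{proof}

\section{Jacobi inequality}\label{jacobi}

Let $W$ be a smooth positive definite symmetric $(0,2)$ tensor on an $n$-dimensional Riemannian manifold, and let $\lambda_1$ be its largest eigenvalue. Indices after a comma, and indices on functions, denote covariant derivatives. Assume that for some constant $A$, in every orthonormal frame,
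\begin{equation}\label{A}
\begin{gathered}
|w_{ij,l}-w_{il,j}|\le A(1+|W|),\\
|w_{ii,jj}-w_{jj,ii}|\le A\Bigl(1+|W|+\sum_l|w_{ij,l}|\Bigr).
\end{gathered}
\end{equation}
These bounds follow from Condition (A) of \cite{GS26} after enlarging $A$. The next statement is the Jacobi inequality of \cite[Section 3]{GS26}, with an explicit $\epsilon$ and with $C$ independent of $f$. We follow the derivation given there, but compare $\lambda_1$ only with $w_{11}$, so that its multiplicity plays no role.

\begin{proposition}
Let $1\le k\le n-1$ and $\epsilon=\frac{n-k}{2n(2k+1)}$. If $W$ satisfies \eqref{A} and $F(W)=f$, then $b=\log(1+\lambda_1)$ satisfies
\[
\sum_{\alpha,\beta}F^{\alpha\beta}b_{\alpha\beta}\ge
\epsilon\sum_{\alpha,\beta}F^{\alpha\beta}b_\alpha b_\beta-C\sum_\alpha F^{\alpha\alpha}
-\frac{|\nabla f|^2}{f(1+\lambda_1)}-\frac{|\nabla^2f|}{1+\lambda_1}
\]
in the viscosity sense, where $C$ depends only on $n$, $k$ and $A$.
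\end{proposition}

\begin{proof}
Let a $C^2$ function $\varphi$ touch $b$ from above at a point $z$, and put $L=1+\lambda_1(z)$. Choose an orthonormal basis $e_1,\dots,e_n$ at $z$ in which $W$ is diagonal with decreasing entries. Extend it by parallel transport along the geodesics from $z$. Then $\log(1+w_{11})\le b\le\varphi$ near $z$, with equality at $z$. Differentiation along these geodesics gives, at $z$,
\[
\varphi_\alpha=\frac{w_{11,\alpha}}L,\qquad
\varphi_{\alpha\alpha}\ge\frac{w_{11,\alpha\alpha}}L-\varphi_\alpha^2.
\]
Set $\xi_{\alpha\beta}=w_{\alpha\beta,1}/L$. The first bound in \eqref{A} gives $|w_{1\alpha,\beta}/L-\xi_{\alpha\beta}|\le C$. Using the second bound as well, we find
\begin{equation}\label{commute}
|\xi_{\alpha1}-\varphi_\alpha|\le C,\qquad
\varphi_{\alpha\alpha}\ge\frac{w_{\alpha\alpha,11}}L-\varphi_\alpha^2-C\sum_\beta|\xi_{\alpha\beta}|-C.
\end{equation}

Differentiate $F(W)=f$ twice in the direction $e_1$, and apply \eqref{concavity} with $\delta=\frac12$, for which $\epsilon_0=2\epsilon\le\frac13$. This yields
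\begin{equation}\label{twice}
\begin{split}
\sum_\alpha F^{\alpha\alpha}\frac{w_{\alpha\alpha,11}}L
&=\frac{f_{11}}L-LF^{\alpha\beta,\gamma\eta}\xi_{\alpha\beta}\xi_{\gamma\eta}\\
&\ge\frac{f_{11}}L-\frac{f_1^2}{fL}
+\sum_\alpha F^{\alpha\alpha}\Bigl((1+2\epsilon)\xi_{\alpha1}^2+\frac12\sum_{\beta\ge2}\xi_{\alpha\beta}^2\Bigr).
\end{split}
\end{equation}
Here we used $\lambda_\beta\le L$. In the last sum of \eqref{concavity} we also used $2F^{\alpha\alpha}\ge(1+2\epsilon)F^{\alpha\alpha}+\frac12F^{11}$, which holds because $F^{11}\le F^{\alpha\alpha}$ by \eqref{p1} and \eqref{dictionary}.

By Young's inequality and the first part of \eqref{commute}, for each $\alpha$,
\[
(1+2\epsilon)\xi_{\alpha1}^2+\frac12\sum_{\beta\ge2}\xi_{\alpha\beta}^2-C\sum_\beta|\xi_{\alpha\beta}|-C
\ge(1+\epsilon)\varphi_\alpha^2-C',
\]
with $C'=C'(n,k,A)$. Together with \eqref{commute} and \eqref{twice}, this gives
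\[
\sum_\alpha F^{\alpha\alpha}\varphi_{\alpha\alpha}\ge
\epsilon\sum_\alpha F^{\alpha\alpha}\varphi_\alpha^2-C'\sum_\alpha F^{\alpha\alpha}-\frac{f_1^2}{fL}+\frac{f_{11}}L,
\]
and the proposition follows.
\end{proof}

\end{document}
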